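\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\newenvironment{remark}{\vskip6pt \noindent {\it Remark:}}{\vskip6pt}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{K\"ahler criteria for strong KT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
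\maketitle

\begin{abstract}
We give numerical conditions, in arbitrary dimension, which force a compact strong KT manifold to be K\"ahler. A non-K\"ahler SKT manifold of complex dimension $n\geq 3$ has nonzero Aeppli cohomology in some bidegree $(p,0)$ with $p\leq n-2$ odd. An SKT manifold with no holomorphic forms of odd degree less than $n-1$ is K\"ahler if and only if $\sum(-1)^ph^{p,0}=\sum(-1)^ph^{0,p}$. Our criteria extend those of Kodaira--Siu for surfaces and of Ren--Tang for threefolds. We also prove that an SKT manifold carrying a nonzero exact positive $(1,1)$-current has zero Todd genus. As an example, an SKT manifold without holomorphic forms of positive degree is projective exactly when its Todd genus is nonzero.
\end{abstract}

\section*{Introduction}

A Hermitian metric is strong KT, or SKT, if its fundamental form satisfies $\del\delbar\omega=0$. Such metrics exist on all compact complex surfaces \cite{Ga77}, underlie every generalized K\"ahler structure \cite{Gu03}, and are inherited by moduli spaces of instantons \cite{LuTe95}. In \cite{Ca06}, Cavalcanti described them as metric structures on Courant algebroids and showed how to produce new ones by reduction. His procedure also computes the torsion of the reduced metric. A metric with torsion may, however, live on a K\"ahler manifold, so a basic question remains: how does one tell whether a compact SKT manifold admits a K\"ahler metric?

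For surfaces the answer is the Kodaira--Siu theorem, of which Buchdahl \cite{Bu99} and Lamari \cite{La99} gave direct proofs: a surface is K\"ahler if and only if $b_1$ is even, that is, $h^{1,0}=h^{0,1}$. For threefolds, following work of Chiose and R\u asdeaconu \cite{ChRa23}, Ren and Tang \cite{ReTa26} recently proved that the right condition is the equality $h^{1,0}_A=h^{1,0}_{BC}$ of Aeppli and Bott--Chern numbers. Their argument uses that $\omega^{n-2}$ is $\del\delbar$-closed and that 3-forms have middle degree, and neither fact persists in complex dimension $n\geq 4$. In arbitrary dimension, Chen and Zheng \cite{ChZh26a,ChZh26b} proved that an SKT manifold is K\"ahler if it also has a balanced metric (see also Conti and Marigliano \cite{CoMa26}), a taming symplectic form, or a uniform bound on the volumes in its Aeppli class. These theorems require a second geometric structure or an a priori bound as input.

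Here we obtain criteria in arbitrary dimension which involve only the numbers on the edge of the Hodge diamond. Let $M$ be a compact connected SKT manifold of complex dimension $n$. We prove that {\it if $M$ has no holomorphic forms of odd degree at most $n-2$, then
$$\sum_p(-1)^p(h^{p,0}-h^{0,p})\geq 0,$$
with equality if and only if $M$ is K\"ahler} (Theorem \ref{theo:dolbeault}). For surfaces the hypothesis is empty and this is the Kodaira--Siu theorem. Next, with no hypothesis on holomorphic forms, {\it if $n\geq 3$ and $M$ is not K\"ahler, then $H_A^{p,0}(M)\neq 0$ for some odd $p\leq n-2$}. The precise inequality (Theorem \ref{theo:aeppli}) becomes the criterion of Ren and Tang when $n=3$. It also shows that an SKT fourfold with $b_1=0$ is K\"ahler if and only if $h_A^{1,0}=0$.

A second feature of non-K\"ahler surfaces is that their Todd genus vanishes. They all carry exact positive currents \cite{La99}, and we show that this accounts for the vanishing in any dimension: {\it if $M$ carries a nonzero exact positive $(1,1)$-current, then $\chi(\OO_M)=0$} (Theorem \ref{theo:todd}). For threefolds this leads to a K\"ahler criterion stated only in terms of Chern numbers and the cohomology ring.

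The idea is the following. To find a taming symplectic form one has to solve $\delbar\beta+\del\omega=0$ for a $\del$-closed $(2,0)$-form $\beta$. This equation is overdetermined. We regard it as the first of a chain of equations for a mixed form $1+\beta+\cdots$ of type $(\bullet,0)$. The SKT condition makes the whole chain equivalent to a single Dirac equation, whose index is the Todd genus. The index produces solutions, and counting their terms of lowest degree shows that one of them must start with $1$.

The integral identity behind this equivalence is, in its untwisted form, the extreme case of the K\"ahler identities in Cavalcanti's Hodge theory of SKT manifolds \cite{Ca20}. We include a direct proof. The use of an index count to solve for the torsion is due, in dimension three, to Ren and Tang. The last step, from a taming symplectic form to a K\"ahler metric, is the theorem of Chen and Zheng. We do not know whether $h_A^{1,0}=h_{BC}^{1,0}$ alone characterizes K\"ahler manifolds among SKT manifolds for $n\geq 4$, nor whether every non-K\"ahler SKT manifold has zero Todd genus.

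Section \ref{sec:SKT} collects what we need about SKT structures. In Section \ref{sec:forms} we introduce twisted holomorphic forms and prove the index formula. Section \ref{sec:criteria} contains the K\"ahler criteria and Section \ref{sec:todd} the vanishing of the Todd genus. We finish with examples in Section \ref{sec:examples}.

\section{Strong KT structures}\label{sec:SKT}

Throughout, $M$ is a compact connected complex manifold of complex dimension $n\geq 2$. We say that $M$ {\it is K\"ahler} if it admits some K\"ahler metric.

\begin{definition}
A Hermitian metric with fundamental form $\omega$ is {\it strong KT} if $\del\delbar\omega=0$. It is {\it Hermitian-symplectic} if there is a $(2,0)$-form $\beta$ with
\begin{equation}\label{eq:HS}
\delbar\beta+\del\omega=0,\qquad \del\beta=0.
\end{equation}
\end{definition}

Equations \eqref{eq:HS} say that $\omega+\beta+\ol\beta$ is closed, hence is a symplectic form taming the complex structure. We will use the following answer to a question of Streets and Tian \cite{StTi10}.

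\begin{theo}\label{theo:CZ}
{\em (Chen--Zheng \cite{ChZh26b})} A compact complex manifold with a Hermitian-symplectic metric is K\"ahler.
\end{theo}

An SKT metric determines an SKT structure on the exact Courant algebroid with characteristic class $[-d^c\omega]$ \cite{Ca06}. If $M$ is K\"ahler, this class vanishes by the $\del\delbar$-lemma. So each criterion below is also a vanishing theorem for the characteristic class.

We write $h^{p,q}$ for the dimension of Dolbeault cohomology, so that $h^{p,0}$ counts holomorphic $p$-forms and the Todd genus is $\chi(\OO_M)=\sum(-1)^ph^{0,p}$. By conjugation, the cohomology $H^p_\del$ of the complex $(\Omega^{\bullet,0},\del)$ has dimension $h^{0,p}$. The Bott--Chern group $H^{p,0}_{BC}$ is the space of closed holomorphic $p$-forms, and the Aeppli group is
$$H_A^{p,0}=\frac{\{\alpha\in\Omega^{p,0}:\del\delbar\alpha=0\}}{\del\Omega^{p-1,0}}.$$
If $E^p$ is the space of $\del$-exact holomorphic $p$-forms, the definitions give exact sequences
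$$0\to H^p_\del\to H^{p,0}_A\stackrel{\del}{\to}E^{p+1}\to 0,\qquad 0\to E^p\to H^{p,0}_{BC}\to H^p_\del.$$
Therefore, with $e^p=\dim E^p$,
\begin{equation}\label{eq:edge}
e^{p+1}=h_A^{p,0}-h^{0,p},\qquad h^{p,0}_{BC}\leq h^{0,p}+e^p.
\end{equation}

From now on we fix an SKT metric $\omega$. In a unitary coframe $\omega=i\sum\theta^j\wedge\ol{\theta^j}$, and we declare the monomials in the $\theta^j$ and $\ol{\theta^j}$ orthonormal. We denote the pointwise Hermitian product by $\IP{\cdot,\cdot}$ and the adjoint of $\omega\wedge$ by $\Lambda$. The $L^2$ product $(\cdot,\cdot)$ and norm $\|\cdot\|$ are taken with respect to $\vol=\omega^n/n!$.

\section{Twisted holomorphic forms}\label{sec:forms}

The SKT condition says that the 3-form $\del\omega$ is closed. Hence
$$d_\omega=d+\del\omega\wedge$$
squares to zero. On $\Omega^{\bullet,0}=\bigoplus_p\Omega^{p,0}$ it splits as $d_\omega=\del+\delbar_\omega$, where
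$$\delbar_\omega=\delbar+\del\omega\wedge:\Omega^{\bullet,0}\longrightarrow\Omega^{\bullet,1}.$$

\begin{definition}
A form $\psi=\sum\psi_p\in\Omega^{\bullet,0}$ is {\it twisted holomorphic} if $\delbar_\omega\psi=0$, that is,
$$\delbar\psi_p+\del\omega\wedge\psi_{p-2}=0\qquad\mbox{for all }p.$$
We let $\Z^\ev$ and $\Z^\od$ be the spaces of even and odd twisted holomorphic forms. The {\it leading term} of a nonzero form is its nonzero component of lowest degree.
\end{definition}

The leading term of a twisted holomorphic form is holomorphic. If $\beta$ solves \eqref{eq:HS}, then $e^\beta$ is twisted holomorphic with leading term $1$.

To study these forms we pair $\rho$ and $\rho'$ by taking the top degree component of $\rho\wedge\ol{\rho'}\wedge e^\omega$. This is a version of the Mukai pairing of generalized geometry. We start with its signature.

\begin{lem}\label{lem:linear}
Let $\rho=\varphi+\eta$ and $\rho'=\varphi'+\eta'$ be forms of the same parity $\epsilon\in\{0,1\}$, with $\varphi,\varphi'\in\Omega^{\bullet,0}$ and $\eta,\eta'\in\Omega^{\bullet,1}$. Then
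$$i^\epsilon(\rho\wedge\ol{\rho'}\wedge e^\omega)_{top}=\big(\IP{\varphi+\Lambda\eta,\varphi'+\Lambda\eta'}-\IP{\eta,\eta'}\big)\vol.$$
\end{lem}
\begin{proof}
Assign to a form of type $(a,b)$ the weight $a-b$. Both sides vanish when $\rho$ and $\rho'$ have different weights. So we may assume that $\varphi,\varphi'$ have type $(p,0)$ and $\eta,\eta'$ have type $(p+1,1)$, with $-1\leq p\leq n$. Then $i^\epsilon=i^{p^2}$.

Put $k=n-p$ and take the Lefschetz decomposition $\eta=\eta_0+\omega\wedge\xi$, with $\eta_0$ primitive and $\xi$ of type $(p,0)$. Here $\eta_0=0$ if $k\leq1$, and we take $\xi=0$ if $p=-1$ or $p=n$. Decompose $\eta'$ in the same way. Then
$$\Lambda\eta=k\xi,\qquad\IP{\eta,\eta'}=\IP{\eta_0,\eta_0'}+k\IP{\xi,\xi'}.$$
The pointwise Hodge--Riemann relations read
$$i^{p^2}\varphi\wedge\ol{\varphi'}\wedge\frac{\omega^k}{k!}=\IP{\varphi,\varphi'}\vol,\qquad
i^{p^2}\eta_0\wedge\ol{\eta_0'}\wedge\frac{\omega^{k-2}}{(k-2)!}=-\IP{\eta_0,\eta'_0}\vol,$$
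the second for $k\geq 2$. The primitive parts are killed by $\omega^{k-1}$, so they do not pair with the other summands. Hence the left hand side in the statement is $\vol$ times
$$\IP{\varphi,\varphi'}+k\IP{\varphi,\xi'}+k\IP{\xi,\varphi'}+k(k-1)\IP{\xi,\xi'}-\IP{\eta_0,\eta_0'},$$
which equals $\IP{\varphi+k\xi,\varphi'+k\xi'}-\IP{\eta,\eta'}$.
\end{proof}

In Section \ref{sec:todd} we will need to couple our operators to a unitary connection on the trivial line bundle. So, for a smooth real 1-form $A$, we let
$$d_A=d_\omega-iA\wedge,\qquad\delbar_A=\delbar_\omega-iA^{0,1}\wedge,$$
and define the odd operator
$$\D_A=\del-iA^{1,0}\wedge{}+\Lambda\delbar_A:\Omega^{\bullet,0}\longrightarrow\Omega^{\bullet,0}.$$
For $A=0$ we write $\D=\del+\Lambda\delbar_\omega$.

\begin{prop}\label{prop:identity}
The following hold:
\begin{enumerate}
\item If $\psi,\tau\in\Omega^{\bullet,0}$, with $\psi$ even and $\tau$ odd, then
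\begin{equation}\label{eq:adjoint}
(\D_A\psi,\tau)=-i\int_M\psi\wedge\ol{d_A\tau}\wedge e^\omega=-i(\psi,\D_A\tau).
\end{equation}
\item If $\psi\in\Omega^{\bullet,0}$ has parity $\epsilon$, then
\begin{equation}\label{eq:identity}
\|\D_A\psi\|^2=\|\delbar_A\psi\|^2+i^\epsilon\int_MdA\wedge\psi\wedge\ol\psi\wedge e^\omega.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Since $de^\omega=(\del\omega+\delbar\omega)\wedge e^\omega$ and $A$ is real, any two forms of definite parity satisfy
\begin{equation}\label{eq:stokes}
d(\rho\wedge\ol{\rho'}\wedge e^\omega)=\big(d_A\rho\wedge\ol{\rho'}+(-1)^{|\rho|}\rho\wedge\ol{d_A\rho'}\big)\wedge e^\omega.
\end{equation}
Observe that for $\rho=d_A\psi$ the forms in Lemma \ref{lem:linear} are $\eta=\delbar_A\psi$ and $\varphi+\Lambda\eta=\D_A\psi$. In the situation of the first claim, the lemma gives
$$(\D_A\psi,\tau)=i\int_Md_A\psi\wedge\ol\tau\wedge e^\omega,\qquad(\psi,\D_A\tau)=\int_M\psi\wedge\ol{d_A\tau}\wedge e^\omega.$$
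The two integrals add up to zero by \eqref{eq:stokes}, and \eqref{eq:adjoint} follows.

For the second claim, integrate \eqref{eq:stokes} with $\rho=d_A\psi$ and $\rho'=\psi$. As $d_A^2=-i\,dA\wedge$, we get
$$\int_Md_A\psi\wedge\ol{d_A\psi}\wedge e^\omega=(-1)^{\epsilon+1}\,i\int_MdA\wedge\psi\wedge\ol\psi\wedge e^\omega.$$
Multiply by $i^{1-\epsilon}$. The left hand side becomes $\|\D_A\psi\|^2-\|\delbar_A\psi\|^2$ by Lemma \ref{lem:linear}, and the coefficient on the right becomes $i^\epsilon$.
\end{proof}

\begin{remark}
For $A=0$ and $\psi=1$, equation \eqref{eq:identity} is $\|\Lambda\del\omega\|=\|\del\omega\|$. This is the identity which shows that a balanced SKT metric is K\"ahler \cite{AlIv01}.
\end{remark}

\begin{theo}\label{theo:index}
For every real 1-form $A$, the operator $\D_A$ is elliptic and
$$\chi(\OO_M)=\dim\ker\D_A|_{\Omega^{\ev,0}}-\dim\ker\D_A|_{\Omega^{\od,0}}.$$
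In particular,
\begin{equation}\label{eq:index}
\chi(\OO_M)=\dim\Z^\ev-\dim\Z^\od.
\end{equation}
Further, every twisted holomorphic form is $\del$-closed.
\end{theo}
\begin{proof}
On any Hermitian manifold, $[\Lambda,\delbar]=-i\del^*$ up to terms of order zero. Since $\Lambda$ vanishes on $\Omega^{\bullet,0}$,
\begin{equation}\label{eq:symbol}
\D_A=\del-i\del^*+\mbox{terms of order zero}.
\end{equation}
The operator $\del-i\del^*$ squares to $-i\Delta_\del$, so it is elliptic. By Hodge theory, as a map from even to odd forms, it has kernel $H^\ev_\del$ and cokernel $H_\del^\od$. Hence $\D_A:\Omega^{\ev,0}\to\Omega^{\od,0}$ has index $\chi(\OO_M)$. By \eqref{eq:adjoint}, its cokernel is the kernel of $\D_A$ on odd forms.

For $A=0$, equation \eqref{eq:identity} gives $\ker\D=\ker\delbar_\omega$, which proves \eqref{eq:index}. A form in this common kernel is also killed by $\del=\D-\Lambda\delbar_\omega$.
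\end{proof}

\section{K\"ahler criteria}\label{sec:criteria}

We now count leading terms. In the proofs of the two inequalities below, the assumption that $M$ is not K\"ahler enters only through its consequence, by Theorem \ref{theo:CZ}, that \eqref{eq:HS} has no solution.

\subsection{The criterion in Dolbeault cohomology}

\begin{definition}
The {\it defect} of $M$ is the integer $\delta(M)=\sum_p(-1)^p(h^{p,0}-h^{0,p})$.
\end{definition}

The defect of a K\"ahler manifold vanishes by Hodge symmetry.

\begin{theo}\label{theo:dolbeault}
Let $M$ be a compact connected SKT manifold of complex dimension $n$, and let $q$ be the odd one among $n-1$ and $n$. If $M$ is not K\"ahler, then
\begin{equation}\label{eq:dolbeault}
\chi(\OO_M)\leq\sum_{p>0\ \mathrm{even}}h^{p,0}-h^{q,0}.
\end{equation}
Consequently, if $M$ has no holomorphic forms of odd degree at most $n-2$, then $\delta(M)\geq 0$, and $\delta(M)=0$ if and only if $M$ is K\"ahler.
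\end{theo}
\begin{proof}
Assume $M$ is not K\"ahler and let $\psi\in\Z^\ev$. The function $\psi_0$ is holomorphic, hence constant. Moreover $\delbar\psi_2+\psi_0\del\omega=0$, and $\del\psi_2=0$ by Theorem \ref{theo:index}. If $\psi_0$ were nonzero, $\beta=\psi_2/\psi_0$ would solve \eqref{eq:HS}. So $\psi_0=0$.

Filter $\Z^\ev$ by the subspaces of forms whose components of degree less than $p$ vanish. The map $\psi\mapsto\psi_p$ embeds the $p$-th graded piece in the space of holomorphic $p$-forms. Therefore
$$\dim\Z^\ev\leq\sum_{p>0\ \mathrm{even}}h^{p,0}.$$
On the other hand, a holomorphic $q$-form $\sigma$ is twisted holomorphic, because $\del\omega\wedge\sigma$ has type $(q+2,1)$ and $q+2>n$. Hence $\dim\Z^\od\geq h^{q,0}$, and \eqref{eq:dolbeault} follows from \eqref{eq:index}.

If $q$ is the only odd degree in which $M$ may have holomorphic forms, then \eqref{eq:dolbeault} says precisely that $\delta(M)\geq1$.
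\end{proof}

In the absence of holomorphic forms, the criterion is a condition on Chern numbers.

\begin{cor}\label{cor:no forms}
A compact connected SKT manifold with no holomorphic forms of positive degree has Todd genus $0$ or $1$. It is non-K\"ahler in the first case and projective in the second.
\end{cor}
\begin{proof}
Here $\Z^\od=0$ and $\dim\Z^\ev\leq1$, so $\chi(\OO_M)\in\{0,1\}$ by \eqref{eq:index}. Since $\delta(M)=1-\chi(\OO_M)$, the manifold is K\"ahler exactly when $\chi(\OO_M)=1$. A compact K\"ahler manifold with $h^{2,0}=0$ is projective by Kodaira's embedding theorem.
\end{proof}

\subsection{The criterion in Aeppli cohomology}

The chain of equations defining twisted holomorphic forms can be cut shortly before its end without spoiling \eqref{eq:identity}. This removes the highest degrees from the count and allows for closed holomorphic forms of degree $n-2$.

\begin{theo}\label{theo:aeppli}
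Let $M$ be a compact connected SKT manifold of complex dimension $n\geq3$ which is not K\"ahler. Then
$$\sum_{p\leq n-2,\ p\ \mathrm{odd}}h_A^{p,0}\ \geq\ \begin{cases}1&\mbox{if $n$ is even,}\\ 1+h_{BC}^{n-2,0}&\mbox{if $n$ is odd.}\end{cases}$$
\end{theo}
\begin{proof}
Let $m\geq 2$ be the even one among $n-2$ and $n-1$, and put
\begin{align*}
V&=\Omega^{0,0}\oplus\Omega^{2,0}\oplus\cdots\oplus\Omega^{m-2,0}\oplus\del\Omega^{m-1,0},\\
W&=\Omega^{1,0}\oplus\Omega^{3,0}\oplus\cdots\oplus\Omega^{m-1,0}.
\end{align*}
Let $\D':V\to W$ be $\D$ followed by the projection onto $W$. We complete $V$ in the Sobolev norm $W^{1,2}$ and $W$ in $L^2$, and compare the index, kernel and cokernel of $\D'$.

\vskip4pt
\noindent{\it The index.} The operator $\del-i\del^*$ maps $V$ to $W$, since $\del$ kills the last summand of $V$. By the Hodge decomposition for $\del$, its kernel consists of the harmonic forms of even degree less than $m$. Since $\del^*\Omega^{m,0}=\del^*\del\Omega^{m-1,0}$, its image is the orthogonal complement of the harmonic forms in $W$. By \eqref{eq:symbol}, $\D'$ is a compact perturbation of this operator. So $\D'$ is Fredholm and
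\begin{equation}\label{eq:truncated index}
\ind\D'=\sum_{p<m}(-1)^ph^{0,p}.
\end{equation}

\vskip4pt
\noindent{\it The kernel.} For $\psi\in V$, the component of $\delbar_\omega\psi$ of type $(m+2,1)$ is $\eta=\del\omega\wedge\psi_m$. As $\del\psi_m=0$, we have the orthogonal decomposition $\D\psi=\D'\psi+\Lambda\eta$. If $m=n-1$, then $\eta=0$. If $m=n-2$, then $\eta$ has type $(n,1)$, and $\Lambda$ is an isometry on such forms (this is the case $k=1$ in the proof of Lemma \ref{lem:linear}). Either way $\|\Lambda\eta\|=\|\eta\|$. Identity \eqref{eq:identity}, which extends to $W^{1,2}$ by density, therefore gives
$$\|\D'\psi\|^2=\sum_{p\leq m}\|\delbar\psi_p+\del\omega\wedge\psi_{p-2}\|^2.$$

So, if $\D'\psi=0$, then $\delbar\psi_p+\del\omega\wedge\psi_{p-2}=0$ for all $p\leq m$, and $\psi$ is smooth by elliptic regularity. The equation $\D'\psi=0$ then reduces to $\del\psi=0$. As in the proof of Theorem \ref{theo:dolbeault}, the constant $\psi_0$ vanishes, for otherwise $\psi_2/\psi_0$ would solve \eqref{eq:HS}.

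It follows that the leading term of a nonzero element of the kernel lies either in $H^{p,0}_{BC}$, with $0<p<m$ even, or in $E^m$. Filtering by degree and using \eqref{eq:edge} and \eqref{eq:truncated index}, we find
\begin{align*}
\dim\ker\D'&\leq e^m+\sum_{0<p<m,\ p\ \mathrm{even}}(h^{0,p}+e^p)\\
&=\sum_{0<p<m,\ p\ \mathrm{even}}h^{0,p}+\sum_{p<m,\ p\ \mathrm{odd}}(h_A^{p,0}-h^{0,p})\\
&=\ind\D'-1+\sum_{p<m,\ p\ \mathrm{odd}}h_A^{p,0}.
\end{align*}
For odd $p$, the conditions $p<m$ and $p\leq n-2$ agree. Hence
$$\sum_{p\leq n-2,\ p\ \mathrm{odd}}h_A^{p,0}\geq1+\dim\coker\D',$$
which finishes the proof for even $n$.

\vskip4pt
\noindent{\it The cokernel.} Let $n$ be odd, so that $m=n-1$, and let $\sigma\in W$ be a closed holomorphic $(n-2)$-form. Then $d_\omega\sigma=\del\omega\wedge\sigma$ is closed and of type $(n,1)$. For smooth $\psi\in V$, with $\psi_m=\del\gamma$, equation \eqref{eq:adjoint} and a comparison of types give
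$$(\D'\psi,\sigma)=(\D\psi,\sigma)=-i\int_M\del\gamma\wedge\ol{\del\omega\wedge\sigma}=-i\int_Md\gamma\wedge\ol{\del\omega\wedge\sigma}=0.$$
So $H^{n-2,0}_{BC}$ is orthogonal to the image of $\D'$, and $\dim\coker\D'\geq h^{n-2,0}_{BC}$.
\end{proof}

Aeppli and Bott--Chern numbers agree on a compact K\"ahler manifold, so we obtain:

\begin{cor}\label{cor:aeppli}
Let $M$ be a compact connected SKT manifold of complex dimension $n\geq3$ with no closed holomorphic forms of odd degree at most $n-3$. Then $M$ is K\"ahler if and only if
$$h_A^{p,0}=h_{BC}^{p,0}\qquad\mbox{for all odd }p\leq n-2.$$
\end{cor}

\section{Vanishing of the Todd genus}\label{sec:todd}

In this section we use the freedom to choose $A$ in Theorem \ref{theo:index}. If $\chi(\OO_M)\neq0$, then $\D_A$ has a kernel for every $A$. If $dA$ is a semipositive $(1,1)$-form, \eqref{eq:identity} forces this kernel to be holomorphic. We will see that this contradicts a generic vanishing statement in the spirit of Green and Lazarsfeld \cite{GrLa87}. To pass from forms to currents we use metrics with almost semipositive curvature, as Demailly, Peternell and Schneider \cite{DPS01} do in the K\"ahler case.

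We need two facts. Write a closed positive $(1,1)$-current on $M$ as $F+i\del\delbar u$, with $F$ a smooth closed real $(1,1)$-form and $u$ quasi-plurisubharmonic. First, $e^{-cu}$ is integrable for small $c>0$, by Skoda's theorem \cite{Sk72}. Second, there are smooth functions $u_k$ decreasing to $u$ such that
\begin{equation}\label{eq:demailly}
F+i\del\delbar u_k\geq-\lambda_k\omega,
\end{equation}
where the $\lambda_k\geq 0$ are continuous, uniformly bounded and tend to zero almost everywhere. This is Demailly's regularization theorem \cite[Main Theorem]{De92}, applied with a threshold larger than all the Lelong numbers of the current. The $\lambda_k$ converge to a constant multiple of the Lelong number, which vanishes almost everywhere.

\begin{theo}\label{theo:todd}
If a compact connected SKT manifold $M$ carries a nonzero $d$-exact positive $(1,1)$-current, then $\chi(\OO_M)=0$.
\end{theo}
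\begin{proof}
Write the current as $T=F+i\del\delbar u$. Then $F=dA$ for a smooth real 1-form $A$, and $a=A^{0,1}$ is $\delbar$-closed because $F$ has type $(1,1)$. For real $t$ consider
$$P_t=\delbar_\omega-ita\wedge:\Omega^{\bullet,0}\longrightarrow\Omega^{\bullet,1}.$$

We first show that $P_t$ is injective for very negative $t$. The leading term $\sigma$ of a nonzero element of $\ker P_t$ satisfies $\delbar\sigma=ita\wedge\sigma$. Locally $a=\delbar f$ and $\sigma=e^{itf}s$, with $s$ a holomorphic form which is not identically zero. Since $i\del\delbar\log|e^{itf}|^2=-tF$, we have, as currents,
$$i\del\delbar\log|\sigma|^2\geq-tF-C\omega,$$
where $C$ depends only on the curvature of the bundles $\wedge^{p,0}T^*M$. Let $G$ be a strictly positive $\del\delbar$-closed $(n-1,n-1)$-form \cite{Ga77}. Pairing with $G$ gives
$$t\int_MF\wedge G\geq-C\int_M\omega\wedge G.$$
As $\int_MF\wedge G=T(G)>0$, this bounds $t$ from below.

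The operators $P_t^*P_t$ are elliptic, have the same principal symbol, and depend polynomially on $t$. They extend to a holomorphic family of Fredholm operators of index zero, parametrized by $t\in\mathbb C$, and we have just seen that some of them are invertible. By the analytic Fredholm theorem, $P_t$ is injective for all real $t$ outside a discrete set. So we can fix $t>0$ such that $P_t$ is injective and $e^{-tu}\in L^n$. The elliptic estimate and the Sobolev inequality in real dimension $2n$ give
\begin{equation}\label{eq:sobolev}
\|\zeta\|^2_{L^{2n/(n-1)}}\leq C_1\|P_t\zeta\|^2\qquad\mbox{for all }\zeta\in\Omega^{\bullet,0}.
\end{equation}

Now assume that $\chi(\OO_M)\neq0$. Take $u_k$ as in \eqref{eq:demailly} and let
$$A_k=t\big(A+\tfrac i2(\delbar-\del)u_k\big).$$
Then
$$dA_k=t(F+i\del\delbar u_k)\geq-t\lambda_k\omega,\qquad\delbar_{A_k}=e^{-tu_k/2}P_t\,e^{tu_k/2}.$$
By Theorem \ref{theo:index}, there is a nonzero form $\psi$, of some parity $\epsilon$ and depending on $k$, with $\D_{A_k}\psi=0$. The top degree part of $i^\epsilon\Theta\wedge\psi\wedge\ol\psi\wedge e^\omega$ is nonnegative for a semipositive $(1,1)$-form $\Theta$, and equals $\sum(n-p)|\psi_p|^2\vol$ for $\Theta=\omega$. Hence \eqref{eq:identity} gives
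$$\|\delbar_{A_k}\psi\|^2\leq nt\int_M\lambda_k|\psi|^2\vol.$$
In terms of $\zeta=e^{tu_k/2}\psi$, this reads
$$\int_M|P_t\zeta|^2e^{-tu_k}\vol\leq nt\int_M\lambda_k|\zeta|^2e^{-tu_k}\vol.$$
We have $u\leq u_k\leq\max u_1$. So \eqref{eq:sobolev} and H\"older's inequality imply
$$\|\zeta\|^2_{L^{2n/(n-1)}}\leq C_2\,\|\lambda_ke^{-tu}\|_{L^n}\,\|\zeta\|^2_{L^{2n/(n-1)}},$$
with $C_2$ independent of $k$. By dominated convergence $\|\lambda_ke^{-tu}\|_{L^n}\to0$. Thus $\zeta=0$ for large $k$, a contradiction.
\end{proof}

\begin{remark}
By Popovici's characterization \cite{Po13}, the theorem can be rephrased as saying that an SKT manifold with nonzero Todd genus admits a strongly Gauduchon metric.
\end{remark}

In dimension three, a positive current is supplied by Ren and Tang \cite[Theorem 1.1, (2.3) and Proposition 4.1]{ReTa26}: every compact non-K\"ahler SKT threefold carries a nonzero positive current $T=F+i\del\delbar u$, where $F=\delbar\alpha+\del\ol\alpha$ is closed and $\alpha$ is a smooth $(1,0)$-form.

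\begin{cor}\label{cor:threefolds}
Let $M$ be a compact connected SKT threefold with $c_1c_2\neq0$. If $e^2=0$, or if no nonzero class in $H^2(M,\mathbb R)$ has square zero, then $M$ is K\"ahler.
\end{cor}
\begin{proof}
Suppose that $M$ is not K\"ahler and take $T$ as above. Since $\chi(\OO_M)=c_1c_2/24$, Theorem \ref{theo:todd} yields a contradiction once we show that $T$ is exact.

As $F$ is closed, $\beta=\del\alpha$ is holomorphic, so $\beta\in E^2$. Moreover $F+\beta+\ol\beta=d(\alpha+\ol\alpha)$, so $[T]=-[\beta+\ol\beta]$. This settles the case $e^2=0$. In general,
$$T(\beta\wedge\ol\beta)=\int_Md(\alpha+\ol\alpha)\wedge\beta\wedge\ol\beta=0,$$
so the positive measure $T\wedge\beta\wedge\ol\beta$ vanishes. Locally, $\beta$ is the contraction of a vector field $v$ with a holomorphic volume form, and this says that $T(v,\ol v)=0$. By the Cauchy--Schwarz inequality $T(v,\cdot)=0$, that is, $T\wedge\beta=0$. Therefore $[T]^2=-[T\wedge(\beta+\ol\beta)]=0$, and the second hypothesis gives $[T]=0$.
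\end{proof}

\section{Examples}\label{sec:examples}

We begin with low dimensions.

\begin{example}[Surfaces and threefolds]
For a surface, $h^{2,0}=h^{0,2}$ by Serre duality, so $\delta=h^{0,1}-h^{1,0}$ and Theorem \ref{theo:dolbeault} is the Kodaira--Siu criterion. For a threefold, the hypothesis of Corollary \ref{cor:aeppli} is empty and its conclusion is the numerical criterion of Ren and Tang.
\end{example}

\begin{example}[Fourfolds and fivefolds]
If $b_1(M)=0$, then $M$ has no closed holomorphic 1-forms, so Corollary \ref{cor:aeppli} applies for $n\leq 5$. An SKT fourfold with $b_1=0$ is K\"ahler if and only if $h_A^{1,0}=0$. By \eqref{eq:edge}, this means that $H^1(M,\OO_M)=0$ and no nonzero holomorphic 2-form is $\del$-exact. An SKT fivefold with $b_1=0$ is K\"ahler if and only if $h_A^{1,0}=0$ and $h_A^{3,0}=h_{BC}^{3,0}$.
\end{example}

\begin{example}[Sharpness]
The Calabi--Eckmann manifold $S^3\times S^3$ is SKT and not K\"ahler. It has no holomorphic forms of positive degree, and $h^{0,1}=1$, $h^{0,2}=h^{0,3}=0$. So, for each $n\geq3$, the product $S^3\times S^3\times\mathbb CP^{n-3}$ gives equality in \eqref{eq:dolbeault} and in Theorem \ref{theo:aeppli}.

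Both alternating sums in the definition of the defect are multiplicative, and both vanish for an elliptic curve. Hence the product of a Hopf surface and an elliptic curve is a non-K\"ahler SKT manifold with $\delta=0$. The hypothesis on odd forms in the second part of Theorem \ref{theo:dolbeault} is therefore needed. So is the SKT condition, since non-projective Moishezon manifolds satisfy Hodge symmetry.
\end{example}

\begin{example}[Holomorphic symplectic manifolds]
Let $M$ be a holomorphic symplectic manifold of complex dimension $n\geq4$ whose holomorphic forms are spanned by the powers of the symplectic form $\sigma$. Assume that $h^{0,p}=0$ for odd $p\leq n-3$. No power of $\sigma$ is $\del$-exact unless it vanishes, because $(\sigma\wedge\ol\sigma)^{n/2}$ has nonzero integral. Thus $h_A^{p,0}=0$ for odd $p\leq n-3$, by \eqref{eq:edge}. By Theorem \ref{theo:aeppli}, either $M$ is K\"ahler or it admits no SKT metric.
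\end{example}

\begin{example}[Deformations]
Let $M_1$ be a K\"ahler manifold with no holomorphic forms of odd degree, such as a Fano manifold or an irreducible hyper-K\"ahler manifold. Let $M_0$ be deformation equivalent to $M_1$ and satisfy
$$\sum_{p\ \mathrm{even}}h^{p,0}(M_0)\leq\sum_{p\ \mathrm{even}}h^{p,0}(M_1).$$
The right hand side is $\chi(\OO_{M_1})=\chi(\OO_{M_0})$, so $M_0$ violates \eqref{eq:dolbeault}. Hence $M_0$ is K\"ahler as soon as it is SKT.

In dimension three one can dispense with assumptions on the Hodge numbers of $M_0$. By Corollary \ref{cor:threefolds}, an SKT threefold is K\"ahler whenever it is deformation equivalent to a K\"ahler threefold with $b_2=1$ and $c_1c_2\neq0$.
\end{example}

\begin{example}[Reduced structures]
Suppose that a compact connected manifold carries an SKT structure on an exact Courant algebroid with nonzero characteristic class. For a manifold obtained by reduction, such as a smooth compact component of a moduli space of instantons, this class is represented by the 3-form computed in \cite{Ca06}. The underlying complex manifold is not K\"ahler. So its Todd genus obeys \eqref{eq:dolbeault}, and vanishes if there are no holomorphic forms of positive degree. If $n\geq3$, one of the groups $H_A^{p,0}$, with $p\leq n-2$ odd, is nonzero. For a generalized K\"ahler structure with $[H]\neq0$, these conclusions hold for both complex structures $I_+$ and $I_-$.
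\end{example}

\begin{thebibliography}{99}

\bibitem{AlIv01} B. Alexandrov and S. Ivanov, {\it Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. {\bf 14} (2001), 251--265.

\bibitem{Bu99} N. Buchdahl, {\it On compact K\"ahler surfaces}, Ann. Inst. Fourier {\bf 49} (1999), 287--302.

\bibitem{Ca06} G. R. Cavalcanti, {\it Reduction of metric structures on Courant algebroids}, J. Symplectic Geom. {\bf 4} (2006), 317--343.

\bibitem{Ca20} G. R. Cavalcanti, {\it Hodge theory of SKT manifolds}, Adv. Math. {\bf 374} (2020), 107270.

\bibitem{ChZh26a} S. Chen and F. Zheng, {\it Fino--Vezzoni conjecture in arbitrary dimension}, arXiv:2612.25977.

\bibitem{ChZh26b} S. Chen and F. Zheng, {\it The verification of the Streets--Tian conjecture}, arXiv:2612.28035.

\bibitem{ChRa23} I. Chiose and R. R\u asdeaconu, {\it Remarks on astheno-K\"ahler manifolds, Bott--Chern and Aeppli cohomology groups}, Ann. Global Anal. Geom. {\bf 63} (2023).

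\bibitem{CoMa26} D. Conti and L. Marigliano, {\it Pluriclosed and balanced metrics on compact complex manifolds}, arXiv:2612.39756.

\bibitem{De92} J.-P. Demailly, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem{DPS01} J.-P. Demailly, T. Peternell and M. Schneider, {\it Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. {\bf 12} (2001), 689--741.

\bibitem{Ga77} P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

\bibitem{GrLa87} M. Green and R. Lazarsfeld, {\it Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem{Gu03} M. Gualtieri, {\it Generalized complex geometry}, D.Phil. thesis, Oxford, 2003, arXiv:math/0401221.

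\bibitem{La99} A. Lamari, {\it Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\bibitem{LuTe95} M. L\"ubke and A. Teleman, {\it The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem{Po13} D. Popovici, {\it Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. {\bf 194} (2013), 515--534.

\bibitem{ReTa26} G. Ren and K. Tang, {\it A K\"ahler criterion for compact pluriclosed threefolds}, arXiv:2612.20003.

\bibitem{Sk72} H. Skoda, {\it Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$}, Bull. Soc. Math. France {\bf 100} (1972), 353--408.

\bibitem{StTi10} J. Streets and G. Tian, {\it A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), 3101--3133.

\end{thebibliography}

\end{document}
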